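\documentclass[a4paper,11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Div}{Div}
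\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\allowdisplaybreaks
\begin{document}

\title{Modified wave operators for the nonlinear Klein--Gordon equation in the subcritical long-range case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the final state problem for the real Klein--Gordon equation with the nonlinearity $\lambda|u|^{p-1}u$ for every long-range power $1<p\le 1+2/n$, in every dimension $n$ and for both signs of $\lambda$.
The final data have arbitrary size and range over a dense class of analytic functions.
The phase correction is given by a finite recursion, and it gains one more term at each of the thresholds $p=1+2/(kn)$.
We also prove that none of these terms can be changed.
\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with the final state problem for the nonlinear Klein--Gordon equation
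\begin{equation}\tag{P}\label{P}
\Box u+u+\lambda f(u)=0,\qquad \Box\coloneqq\partial_t^2-\Delta,\qquad f(u)\coloneqq|u|^{p-1}u,
\end{equation}
where $u=u(t,x)$ is real-valued, $x\in\R^n$, $n\ge1$, $\lambda\in\R\setminus\{0\}$ and $p>1$.
The problem asks for a solution with a prescribed behavior as $t\to+\infty$.
A map which assigns such a solution to the prescribed data is called a wave operator if this behavior is that of a free wave, and a modified wave operator otherwise.

Some notation is needed to describe what is known.
We write $\norm{\cdot}_q$ for the norm of $L^q(\R^n)$, $\jx\coloneqq(1+|\xi|^2)^{1/2}$, and
\[
\norm{v(t)}_{\cE}^2\coloneqq\int_{\R^n}\bigl(|\partial_tv|^2+|\nabla v|^2+|v|^2\bigr)dx .
\]
Inside the light cone $|x|<t$ we use the hyperbolic coordinates
\[
\rho\coloneqq\sqrt{t^2-|x|^2},\qquad \xi\coloneqq x/\rho,\qquad\text{so that}\qquad t=\rho\jx .
\]

\begin{definition}
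A solution to \eqref{P} on a time interval is a function which is continuous with values in $H^1(\R^n)$, is of class $C^1$ with values in $L^2(\R^n)$, and satisfies \eqref{P} in the sense of distributions.
\end{definition}

If $p\le1+2/n$, then $H^1\subset L^{2p}$, and $f\colon H^1\to L^2$ is Lipschitz on bounded sets.
The Cauchy problem is therefore covered by the classical theory.

\begin{prop}[{cf.\ \cite[Chapters 4 and 6]{CH}}]\label{pro:local}
Let $1<p\le1+2/n$.
Data in $H^1\times L^2$ at any time determine a unique maximal solution to \eqref{P}.
It can be continued as long as $\norm{u(t)}_\cE$ stays bounded, and it is global if $\lambda>0$.
\end{prop}

By the stationary phase method, a localized free wave behaves like $\rho^{-n/2}\im(a(\xi)e^{i\rho})$.
The amplitude $a$ is given by the Fourier transform of the data, and the energy space corresponds to $a\in L^2(\R^n)$.
On such a wave the nonlinearity acts as a potential of size $\rho^{-\sigma}$, where
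\[
\sigma\coloneqq\frac n2(p-1).
\]
This leads to three cases.
\begin{itemize}
\item[(1)] If $p>1+2/n$, the potential is integrable in time.
In low dimensions, small localized solutions are asymptotically free (see \cite{HN1}).
\item[(2)] If $p=1+2/n$, a logarithmic phase correction appears.
For $n=1$ it was found by Delort \cite{Delort}, and the final state problem was solved by Lindblad--Soffer \cite{LS} and Hayashi--Naumkin \cite{HN2}.
For $n=2,3$, Masaki--Segata \cite{MS1,MS2} solved it for small data.
\item[(3)] If $1<p<1+2/n$, one cannot expect free asymptotics either.
Nonexistence theorems go back to Glassey \cite{Glassey} and Matsumura \cite{Matsumura}.
\end{itemize}
In the subcritical long-range case (3), the question of what replaces the free wave has remained open.
To our knowledge, no modified wave operator has been constructed for any $n$ and any $p<1+2/n$, even for small data.

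For the nonlinear Schr\"odinger equation, whose critical case goes back to Ozawa \cite{Ozawa}, the corresponding question was answered very recently.
Shen--Wu \cite{SW} constructed modified wave operators for a class of final data in the full range $1<p<1+2/n$.
Kawamoto--Mizutani \cite{KM} treated large data in a weighted $L^2$-space for the defocusing equation with $n=1$ and $1+4/\sqrt7<p<3$.
Phases with several correction terms also occur for Hartree and Vlasov--Riesz equations \cite{GV,HX}.

Equation \eqref{P} has two difficulties which are absent for the Schr\"odinger equation.
First, a real wave changes sign every half period.
It therefore keeps meeting the singularity of $f$ at $u=0$, however regular its amplitude is, and it generates infinitely many harmonics.
Second, there is no gauge invariance which removes the oscillation from the linearized equation.
The plain energy estimate loses a factor $\exp(Ct^{1-\sigma})$, and no approximation with an algebraic error survives this loss.

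We start from an idea used by Kusaba \cite{Kusaba} for the convection-diffusion equation below the Fujita exponent.
There, a profile is inserted into the nonlinear term to produce the next profile, and each step gains a fixed power of $t$.
A threshold for $p$, with a possible logarithm, arises whenever the accumulated gain reaches a fixed rate.
Optimality is then tested by checking whether an explicit profile vanishes.
We build such a recursion for the phase and the wave form of a solution to \eqref{P}, and we obtain the thresholds $k\sigma=1$.
To overcome the exponential loss, we let the number of steps grow with time.
This gives modified wave operators for all $n$ and all $1<p<1+2/n$.
The endpoint $p=1+2/n$ needs no extra work and is included.

The results are stated in Section \ref{sec:main}.
Section \ref{sec:pre} collects the tools.
In Sections \ref{sec:rec} and \ref{sec:phase} we construct an approximate solution and identify its phase.
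Theorems \ref{th:main} and \ref{th:unique} are proved in Section \ref{sec:exact}, and Theorems \ref{th:optimal} and \ref{th:dense} in Section \ref{sec:optimal}.

\section{Main results}\label{sec:main}

From now on $1<p\le1+2/n$, that is, $0<\sigma\le1$.
Let $k$ be the positive integer such that
\[
k\sigma\le1<(k+1)\sigma,\qquad\text{equivalently}\qquad 1+\frac{2}{(k+1)n}<p\le1+\frac{2}{kn}.
\]
We put $M\coloneqq3/(p-1)$ and $m\coloneqq n+2+M$.
Functions of $\xi$ are also regarded as functions of $z$ through $\xi_j=\sinh z_j$, and $\Sigma_\delta\coloneqq\{z\in\C^n;\ |\im z_j|<\delta\text{ for all }j\}$.

\begin{definition}
The class $\cD$ consists of all functions $a=e^{b}\colon\R^n\to\C$ such that $|a(\xi)|\le C\jx^{-m}$ and $b$ extends to a holomorphic function of $z$, with bounded first derivatives, on some strip $\Sigma_\delta$.
For $a\in\cD$ we write
\[
b=\ell+i\vartheta,\qquad A\coloneqq e^\ell=|a|,\qquad h\coloneqq\lambda A^{p-1},
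\]
where $\ell$ and $\vartheta$ are real for real $\xi$.
\end{definition}

For example, $c\prod_j(1+\xi_j^2)^{-m/2}\in\cD$ for every $c\in\C\setminus\{0\}$.
There is no restriction on the size of $a$.

We next define the phase correction.
Let $D_0\coloneqq\xi\cdot\nabla_\xi$, $D_j\coloneqq\partial_{\xi_j}$ and $D\coloneqq(D_0,\dots,D_n)$.
For $F=(F_0,\dots,F_n)$ we set
\[
\Div F\coloneqq\sum_{j=0}^nD_jF_j+(n-1)F_0,\qquad \Div_AF\coloneqq A^{-2}\Div(A^2F).
\]
Then $\Delta_H\coloneqq\Div D$ is the Laplacian of the hyperboloid $\rho=1$.
For a function of an angle $\theta$, a prime denotes $\partial_\theta$, and $\cM(g)\coloneqq\frac2\pi\int_0^\pi g\,d\theta$.
For small $s$, Lemma \ref{lem:ode} provides a unique pair $(\cN(s),Y_s)$ near $(1,\sin\theta)$, analytic in $s$, such that
\begin{equation}\label{eq:osc}
\cN(s)Y_s''+Y_s+sf(Y_s)=0,\quad Y_s(\theta+\pi)=-Y_s(\theta),\quad Y_s(0)=0,\quad \cM(Y_s'^2)=1 .
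\end{equation}
We define functions $\phi_j(\xi)$ and $w_j(\xi)$ by requiring that the polynomials
\[
\omega^*\coloneqq\sum_{j=1}^k\phi_js^j,\qquad
\zeta^*\coloneqq\sum_{1\le j<1/\sigma}\frac{D\phi_j}{1-j\sigma}s^j,\qquad
w^*\coloneqq1+\sum_{1\le j<1/\sigma}w_js^j
\]
satisfy, as $s\downarrow0$,
\begin{align}
(1+\omega^*)^2-\zeta^*\cdot\zeta^*&=\cN\bigl(sh\,(w^*)^{(p-1)/2}\bigr)+O(s^{k+1}),\label{eq:W1}\\
-\sigma s\partial_s\bigl((1+\omega^*)w^*\bigr)&=\Div_A(w^*\zeta^*)+O(s^{1/\sigma}).\label{eq:W2}
\end{align}
The coefficient of $s^j$ in \eqref{eq:W1} determines $\phi_j$ from the terms of lower index.
If $j\sigma<1$, the coefficient of $s^j$ in \eqref{eq:W2} then determines $w_j$.
By induction, $\phi_j/h^j$ and $w_j/h^j$ are polynomials in $D\ell,D^2\ell,\dots$.
In particular, $\phi_j$ depends only on $|a|$, is real analytic, and vanishes at infinity.
The first term is
\[
\phi_1=\frac{\lambda}{\pi}\Bigl(\int_0^\pi\sin^{p+1}\theta\,d\theta\Bigr)|a|^{p-1}.
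\]
Our asymptotic profile is
\begin{gather*}
\cA_a(t,x)\coloneqq\begin{cases}\rho^{-n/2}\im\bigl(a(\xi)e^{i\rho+i\Phi(\rho,\xi)}\bigr),&|x|<t,\\0,&|x|\ge t,\end{cases}\\
\Phi\coloneqq\sum_{j=1}^k\mu_j(\rho)\phi_j(\xi),\qquad
\mu_j(\rho)\coloneqq\begin{cases}\rho^{1-j\sigma}/(1-j\sigma),&j\sigma<1,\\ \log\rho,&j\sigma=1.\end{cases}
\end{gather*}

\begin{thm}\label{th:main}
Let $n\ge1$, $1<p\le1+2/n$, $\lambda\ne0$ and $a\in\cD$.
Then there exist $T_0\ge1$ and a solution $u$ to \eqref{P} on $[T_0,+\infty)$ such that
\[
\norm{u(t)-\cA_a(t)}_\cE\le C_\gamma t^{-\gamma},\qquad t\ge T_0,
\]
for every $\gamma$ with $0<\gamma<(k+1)\sigma-1$.
If $\lambda>0$, then $u$ extends to a solution on $\R$.
\end{thm}

Thus $\Phi$ has one term for $1+1/n<p\le1+2/n$, and $\Phi=2\sqrt\rho\,\phi_1+(\log\rho)\phi_2$ for $p=1+1/n$.
The number of terms tends to infinity as $p\downarrow1$.
For $n=1$ and $p=3$ we recover the known correction $\frac38\lambda|a|^2\log\rho$.

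The solution is singled out by a much finer profile.
We fix once and for all a number $\kappa$ and put
\begin{equation}\label{eq:kappa}
0<\kappa<\sigma/4,\quad 1/\kappa\notin\Z,\qquad \beta\coloneqq1-4\kappa>1-\sigma,\qquad \psi\coloneqq\bigl(\max\{t^2-|x|^2,1\}\bigr)^{\beta/2}.
\end{equation}
Let $\norm{v(t)}_{\cE,\psi}$ be defined as $\norm{v(t)}_\cE$, with $e^{2\psi}dx$ in place of $dx$.

\begin{thm}\label{th:unique}
Under the assumptions of Theorem \ref{th:main}, let $U$ be the function defined from $a$ by \eqref{eq:U} below.
Then the solution in Theorem \ref{th:main} can be chosen so that
\[
\norm{u(t)-U(t)}_{\cE,\psi}\le Ct^{-M-1},\qquad t\ge T_0 .
\]
It is the only solution which satisfies $\norm{u(t)-U(t)}_{\cE,\psi}\le t^{-M}$ for all large $t$.
\end{thm}

Hence $a\mapsto u$ is a well-defined map on $\cD$, the modified wave operator.
The last two theorems concern the optimality of the phase and the size of $\cD$.

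\begin{thm}\label{th:optimal}
Let $u$ be the solution in Theorem \ref{th:main}.
Let $\tilde a\in L^2(\R^n)$, and let $\tilde\phi_1,\dots,\tilde\phi_k$ be real-valued, real analytic functions vanishing at infinity.
Define $\widetilde\cA$ as $\cA_a$, with $\tilde a$ and $\tilde\phi_j$ in place of $a$ and $\phi_j$.
Then
\[
\lim_{t\to+\infty}\norm{u(t)-\widetilde\cA(t)}_2^2=
\begin{dcases}
\frac12\int_{\R^n}|a-\tilde a|^2\jx^{-2}d\xi&\text{if }\tilde\phi_j\equiv\phi_j\text{ for all }j,\\
\frac12\int_{\R^n}\bigl(|a|^2+|\tilde a|^2\bigr)\jx^{-2}d\xi&\text{otherwise}.
\end{dcases}
\]
In particular, the modified wave operator is injective.
\end{thm}

\begin{thm}\label{th:dense}
The set of all $a\in\cD$ such that $\phi_j\not\equiv0$ for every $j=1,\dots,k$ is dense in $L^2(\R^n)$.
\end{thm}

For these data, no term of $\Phi$ can be omitted, even at the price of changing $a$ and the other terms.
So every exponent $1+2/(kn)$ is a true threshold, and the logarithm is present at each of them.

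Let us describe how the profiles are found.
We look for a solution of the form $\rho^{-n/2}A\,Y(\rho,\xi,\theta)$ with $\theta=\Theta(\rho,\xi)$, where $Y$ is periodic in $\theta$.
This is the two-scale method of Whitham \cite{Whitham} and Luke \cite{Luke}.
Equations \eqref{eq:W1} and \eqref{eq:W2} are Whitham's dispersion relation and conservation of wave action, with $s=\rho^{-\sigma}$.
Three further points make the method rigorous here.
\begin{itemize}
\item[(1)] At every order we normalize $\Theta$ so that $Y$ vanishes exactly for $\theta\in\pi\Z$.
The singularity of $f$ is then pinned at fixed angles, and $f(Y)$ is a holomorphic function of $Y$ in a Banach space.
\item[(2)] We estimate all terms of the recursion with weighted norms due to Nagumo \cite{Nagumo}, and we stop after about $\rho^{1-3\kappa}$ steps.
The residual is then $O(e^{-2\rho^\beta})$.
Truncations of this kind are familiar from averaging theory \cite{Neishtadt} and from analytic WKB analysis \cite{Gerard}.
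\item[(3)] Near the light cone, $\rho$ is much smaller than $t$, and the residual is only algebraically small in $t$.
The weight $e^\psi$, whose level sets are hyperboloids, handles this region and the interior in a single energy estimate.
\end{itemize}

\begin{rem}
The final data in $\cD$ are analytic and have no zeros, and the proof uses both properties.
We do not treat data of finite regularity or asymptotic completeness.
Uniqueness is proved only in the class of Theorem \ref{th:unique}.
\end{rem}

\section{Preliminaries}\label{sec:pre}

We fix $a\in\cD$ and $\delta\in(0,1/2]$ such that $\ell$ and $\vartheta$ are holomorphic on $\Sigma_{2\delta}$ with bounded first derivatives.
Then $h$ is bounded on $\Sigma_{2\delta}$.
So are the coefficients of
\[
D_0=\sum_{j=1}^n\tanh z_j\,\partial_{z_j},\qquad D_j=(\cosh z_j)^{-1}\partial_{z_j}.
\]
Constants may depend on $n$, $p$, $\lambda$, $\kappa$ and $a$.
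They do not depend on the indices $j$ and $N$, unless these are said to be fixed.

A direct computation gives
\begin{gather}
\partial_t=\jx(\partial_\rho-\rho^{-1}D_0),\qquad \partial_{x_j}=-\xi_j(\partial_\rho-\rho^{-1}D_0)+\rho^{-1}D_j,\label{eq:der}\\
\Box=\partial_\rho^2+n\rho^{-1}\partial_\rho-\rho^{-2}\Delta_H,\qquad\qquad \rho^{-n}dx=\jx^{-2}d\xi\quad\text{for fixed }t.\label{eq:box}
\end{gather}
Let $\cC$ be the Banach space of continuous functions $g\colon\R\to\C$ with $g(\theta+\pi)=-g(\theta)$.
We equip
\[
\cB\coloneqq\{Y\in\cC\cap C^2(\R);\ Y(0)=0\},\qquad \cB_0\coloneqq\{W\in\cB;\ W'(0)=0\}
\]
with the $C^2$-norm.
Norms of values in these spaces are also denoted by $|\cdot|$.
We write $D_AY\coloneqq A^{-1}D(AY)$ and $\Delta_AY\coloneqq A^{-1}\bigl(\Delta_H+\frac{n(n-2)}4\bigr)(AY)$.
The coefficients of $D_A$, $\Div_A$ and $\Delta_A$ are bounded on $\Sigma_\delta$.

\begin{lem}\label{lem:two}
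Let $\Theta(\rho,\xi)\in\R$ and $Y(\rho,\xi)\in\cB$ be smooth and real, and let $v\coloneqq\rho^{-n/2}A\,Y|_{\theta=\Theta}$.
Then $\Box v+v+\lambda f(v)=\rho^{-n/2}A\,E|_{\theta=\Theta}$, where
\begin{align*}
E=E[Y,\Theta]&\coloneqq\bigl((\partial_\rho\Theta)^2-\rho^{-2}D\Theta\cdot D\Theta\bigr)Y''+Y+\rho^{-\sigma}hf(Y)+\cR,\\
\cR&\coloneqq2\partial_\rho\Theta\,\partial_\rho Y'-2\rho^{-2}D\Theta\cdot D_AY'+(\partial_\rho^2\Theta-\rho^{-2}\Delta_H\Theta)Y'+\partial_\rho^2Y-\rho^{-2}\Delta_AY.
\end{align*}
Moreover,
\begin{equation}\label{eq:action}
\cM(Y'E)=\partial_\rho J-\rho^{-1}\Div_A\cF,
\end{equation}
where
\[
J\coloneqq\partial_\rho\Theta\,\cM(Y'^2)+\cM(Y'\partial_\rho Y),\qquad
\cF\coloneqq\rho^{-1}\bigl(D\Theta\,\cM(Y'^2)+\cM(Y'D_AY)\bigr).
\]
\end{lem}

\begin{proof}
The first identity follows from \eqref{eq:box} and the chain rule.
The functions $Y'Y''$, $Y'Y$, $Y'f(Y)$, $\partial_\rho Y'\partial_\rho Y$ and $D_AY'\cdot D_AY$ are derivatives of $\pi$-periodic functions, so $\cM$ annihilates them.
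Hence $\cM(Y'E)=\cM(Y'\cR)$, and
\[
\cM(Y'\partial_\rho^2Y)=\partial_\rho\cM(Y'\partial_\rho Y),\qquad \cM(Y'\Delta_AY)=\Div_A\cM(Y'D_AY).
\]
The remaining terms of $\cM(Y'\cR)$ add up to $\partial_\rho(\partial_\rho\Theta\,\cM(Y'^2))-\rho^{-2}\Div_A(D\Theta\,\cM(Y'^2))$.
\end{proof}

\begin{lem}\label{lem:ode}
\begin{itemize}
\item[\rm(1)] The map $Y\mapsto f(\sin\theta)(Y/\sin\theta)^p$ is holomorphic from $\{Y\in\cB;\ |Y-\sin\theta|<1/2\}$ to $\cC$.
It agrees with $f(Y)$ for real $Y$, and we denote it by $f(Y)$ in general.
\item[\rm(2)] The map $(W,c_1,c_2)\mapsto W''+W-c_1\sin\theta-c_2\cos\theta$ is an isomorphism from $\cB_0\times\C^2$ onto $\cC$.
\item[\rm(3)] For small real $s$, problem \eqref{eq:osc} has a unique solution near $(1,\sin\theta)$.
It is real and analytic in $s$, and $\frac{d\cN}{ds}(0)=\cM(|\sin\theta|^{p+1})$.
If $(s,q,Y)\in\R^2\times\cB$ is near $(0,1,\sin\theta)$ and $\cM(Y'^2)=1$, then
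\[
|q-\cN(s)|+|Y-Y_s|\le C\,|qY''+Y+sf(Y)|.
\]
\end{itemize}
\end{lem}

\begin{proof}
(1) Every $W\in\cB$ vanishes on $\pi\Z$.
So $W/\sin\theta$ is continuous and $\pi$-periodic, and it is bounded by $\frac\pi2\sup|W'|$.
Apply this to $W=Y-\sin\theta$ and use the binomial series.

(2) For $g\in\cC$, the solution to $W''+W=g$ with $W(0)=W'(0)=0$ is $\int_0^\theta\sin(\theta-\theta_1)g(\theta_1)d\theta_1$.
It belongs to $\cC$ if and only if $W(\pi)=W'(\pi)=0$, that is, $\cM(g\sin\theta)=\cM(g\cos\theta)=0$.
These two conditions determine $c_1$ and $c_2$.

(3) Consider the map
\[
(Y,q,\nu)\mapsto\bigl(qY''+Y+sf(Y)-\nu\cos\theta,\ \cM(Y'^2)\bigr).
\]
For $s=0$, its derivative at $(\sin\theta,1,0)$ is invertible, by (2) and $\cB=\cB_0\oplus\C\sin\theta$.
The implicit function theorem gives a unique preimage $(Y_s,\cN(s),\nu(s))$ of $(0,1)$, which is holomorphic in $s$ and real for real $s$.
Multiplying the first equation by $Y_s'$ and applying $\cM$, we get $\nu(s)=0$.
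Differentiating it at $s=0$ and pairing with $\sin\theta$, we get $\frac{d\cN}{ds}(0)$.
The last estimate is the Lipschitz continuity of the local inverse.
\end{proof}

Let $\cP$ be the class of finite sums
\[
g=\sum_{\gamma,l}\rho^{-\gamma}(\log\rho)^l\,g_{\gamma,l}(z),\qquad\gamma\in\R,\quad l\in\Z_{\ge0},
\]
with values in a Banach space, whose coefficients are holomorphic on $\Sigma_{2\delta}$ and bounded on every smaller strip.
It is closed under products, $\partial_\rho$, $D$, $D_A$, $\Div_A$ and $\Delta_A$.
We denote by $\cI g$ the primitive of $g$ with respect to $\rho$ which lies in $\cP$ and has no term with $\gamma=l=0$.

\begin{lem}\label{lem:P}
Suppose that $g\in\cP$ and $g=O(\rho^{-\gamma})$ as $\rho\to+\infty$ for each real $z$.
Then $g$ and each of its derivatives with respect to $\rho\partial_\rho$ and $\partial_z$ are $O(|\rho|^{-\gamma})$, uniformly for $|\rho|\ge1$, $|\arg\rho|\le1$ and $z\in\Sigma_\delta$.
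If $\gamma\ne1$, then $\cI g=O(\rho^{1-\gamma})$.
If $\gamma>1$, then $\cI g=-\int_\rho^\infty g$, the integral being taken along a ray.
\end{lem}

\begin{proof}
The coefficient of any monomial which is not $O(\rho^{-\gamma})$ vanishes for real $z$, hence identically.
For each of the other monomials the assertions are elementary.
\end{proof}

Finally, let $\tau\coloneqq\log\rho$ and $r_N\coloneqq N^{1/(1-3\kappa)}$ for $N\ge1$.
We define
\begin{gather*}
\cO_N\coloneqq\{(\tau,z);\ \re\tau>\log r_N,\ |\im\tau|<\delta,\ z\in\Sigma_\delta\},\\
d\coloneqq\min\{\re\tau-\log r_N,\ \delta-|\im\tau|,\ \delta-|\im z_1|,\dots,\delta-|\im z_n|\}\le1,
\end{gather*}
and $\cO_N'\coloneqq\{d\ge\delta/2\}$.
The polydisc of radius $\delta/2$ around a real point with $\rho\ge3r_N$ is contained in $\cO_N'$.

\begin{lem}\label{lem:nagumo}
Let $g\in\cP$ satisfy $|g|\le d^{-l}|\rho|^{-\gamma}$ on $\cO_N$, where $l\ge1$.
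If $0\le\gamma\le l$, then
\[
|\partial_\tau g|+|\partial_zg|\le C\,l\,d^{-l-1}|\rho|^{-\gamma}.
\]
If $\gamma>1$, then $|\cI g|\le(\gamma-1)^{-1}d^{-l}|\rho|^{1-\gamma}$.
\end{lem}

\begin{proof}
Use Cauchy's estimate on a disc of radius $d/(l+1)$ in one variable.
On this disc, each of $d^{-l}$ and $|\rho|^{-\gamma}$ increases at most by a factor $e$.
The second assertion follows from Lemma \ref{lem:P}, since $d$ does not decrease along the ray.
\end{proof}

\section{Proofs of main results}

\subsection{Construction of the approximate solution}\label{sec:rec}

We want to solve $E[Y,\Theta]=0$ approximately.
The first step is to regard the slow derivatives in $E$ as independent parameters.
Let
\[
Z=(\eta,\varepsilon,K,I,P,Q,S,V)\in\C\times\C\times\C^{n+1}\times\C\times\cB\times\cB^{n+1}\times\C\times\cB .
\]
For $Y\in\cB$ near $\sin\theta$ and $\Omega\in\C$, we put
\begin{align*}
H&\coloneqq\varepsilon f(Y)+2(1+\eta^2\Omega)P'-2\eta K\cdot Q'+SY'+V,\\
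\widehat E&\coloneqq\bigl((1+\eta^2\Omega)^2-\eta^2K\cdot K\bigr)Y''+Y+\eta^2H,\\
\widehat J&\coloneqq(1+\eta^2\Omega)\cM(Y'^2)+\eta^2\cM(Y'P),\qquad
\widehat F\coloneqq K\cM(Y'^2)+\eta\cM(Y'Q).
\end{align*}

\begin{lem}\label{lem:G}
There is a bounded holomorphic map $\cG$ from a ball around $Z=0$ to $\cB\times\C\times\C^{n+1}$, real for real $Z$ and with $\cG(0)=0$, such that $(Y-\sin\theta,\Omega,F)=\cG(Z)$ satisfies
\[
\widehat E\in\C\cos\theta,\qquad\widehat J=1+I,\qquad\widehat F=F .
\]
\end{lem}

\begin{proof}
We take $Y=(1+\alpha)\sin\theta+\eta^2W$ with $\alpha\in\C$ and $W\in\cB_0$.
Then $Y''+Y=\eta^2(W''+W)$, so it suffices to solve
\[
W''+W+(2\Omega+\eta^2\Omega^2-K\cdot K)Y''+H-\nu\cos\theta=0,\qquad\widehat J-1-I=0
\]
for $(W,\Omega,\nu,\alpha)$.
For $Z=0$ the origin is a solution, and the linearization there is
\[
(W,\Omega,\nu,\alpha)\mapsto(W''+W-2\Omega\sin\theta-\nu\cos\theta,\ 2\alpha).
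\]
By Lemma \ref{lem:ode} (1) and (2), the holomorphic implicit function theorem applies.
The solution is real for real $Z$ by uniqueness.
Finally, set $F\coloneqq\widehat F$.
\end{proof}

We now restore the meaning of the parameters.
Given $X=(Y-\sin\theta,\Omega,F)\in\cP$, we let
\[
\eta\coloneqq\rho^{-\kappa},\qquad\varepsilon\coloneqq\eta^{-2}\rho^{-\sigma}h,\qquad\Theta\coloneqq\rho+\vartheta+\cI(\eta^2\Omega),
\]
and we define the other components of $Z=Z[X]$ by
\begin{equation}\label{eq:Z}
\begin{aligned}
K&\coloneqq\eta^{-1}\rho^{-1}D\Theta,&I&\coloneqq\cI(\rho^{-1}\eta\Div_AF),\\
P&\coloneqq\eta^{-2}\partial_\rho Y,&Q&\coloneqq\eta^{-2}\rho^{-1}D_AY,\\
S&\coloneqq\eta^{-2}(\partial_\rho^2-\rho^{-2}\Delta_H)\Theta,\qquad&V&\coloneqq\eta^{-2}(\partial_\rho^2-\rho^{-2}\Delta_A)Y.
\end{aligned}
\end{equation}
With this choice,
\begin{equation}\label{eq:hat}
E=\widehat E,\qquad J=\widehat J,\qquad\cF=\eta\widehat F,\qquad\partial_\rho I=\rho^{-1}\Div_A(\eta F).
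\end{equation}
If $X=\cG(Z[X])$ held exactly, we would have $E\in\C\cos\theta$ and, by \eqref{eq:action}, $\cM(Y'E)=0$.
This would force $E=0$.
The powers of $\eta$ are placed so that every operation in \eqref{eq:Z} gains the factor $\rho^{-\kappa}$.

The map $X\mapsto Z[X]$ is affine, and we write $Z[X]=Z_1+LX$.
Let $\cG(Z)=\sum_{l\ge1}\cG_l(Z,\dots,Z)$ be the Taylor expansion, with symmetric $l$-linear maps $\cG_l$.
By Cauchy's estimate and polarization, $\norm{\cG_l}\le B^l$ for some $B>0$.
Our recursion is
\begin{equation}\label{eq:rec}
X_j=(Y_j,\Omega_j,F_j)\coloneqq\sum_{l=1}^j\ \sum_{j_1+\dots+j_l=j}\cG_l(Z_{j_1},\dots,Z_{j_l}),\qquad Z_{j+1}\coloneqq LX_j\qquad(j\ge1).
\end{equation}
(From here on, an integer subscript on $Y$ refers to \eqref{eq:rec}.)
We also put $\Theta_j\coloneqq\cI(\eta^2\Omega_j)$.
All these functions belong to $\cP$ and are real for real $(\rho,z)$.

Since $3\kappa<\sigma\le1$, we have $Z_1=O(\rho^{-\kappa})$.
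Since $(j+2)\kappa\ne1$, Lemma \ref{lem:P} and induction give, for each fixed $j$,
\begin{equation}\label{eq:low}
Z_j=O(\rho^{-j\kappa}),\qquad X_j=O(\rho^{-j\kappa}),\qquad\Theta_j=O(\rho^{1-(j+2)\kappa}).
\end{equation}
The main point is to make these bounds uniform in $j$.

\begin{lem}\label{lem:terms}
There is $C>0$ such that, for all $N\ge1$ and $1\le j\le N+1$,
\[
|Z_j|+|X_j|+|\rho|^{-1}|\Theta_j|\le(C|\rho|^{-\kappa})^j\qquad\text{on }\cO_N'.
\]
\end{lem}

\begin{proof}
Let $[g]_j\coloneqq\sup_{\cO_N}(d^2|\rho|^\kappa)^j|g|$, and fix an integer $j_0\ge2/\kappa$.
By \eqref{eq:low} and Lemma \ref{lem:P}, we have $[Z_j]_j\le C_0$ for $j\le j_0$, with $C_0$ independent of $N$.
We claim that, after enlarging $C_0$,
\begin{equation}\label{eq:gain}
[Z_{j+1}]_{j+1}\le C_0[X_j]_j,\qquad j_0\le j\le N .
\end{equation}
By linearity we may assume $[X_j]_j=1$.
Since $(j+2)\kappa-1\ge j\kappa/2$, Lemma \ref{lem:nagumo} yields
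\begin{equation}\label{eq:theta}
|\Theta_j|\le Cj^{-1}d^{-2j}|\rho|^{1-(j+2)\kappa}.
\end{equation}
The components $\eta$ and $\varepsilon$ of $LX_j$ are zero.
The others are given by \eqref{eq:Z} with $(Y_j,\Theta_j,F_j)$ in place of $(Y,\Theta,F)$.
By Lemma \ref{lem:nagumo}, each derivative $\partial_\tau$ or $\partial_z$ costs a factor $Cj/d$, while the integration in $I$ gains a factor $C/j$.
Therefore
\begin{align*}
|K|+|I|&\le Cd^{-2j-1}|\rho|^{-(j+1)\kappa},\\
|P|+|Q|&\le Cj|\rho|^{-1+3\kappa}\,d^{-2j-1}|\rho|^{-(j+1)\kappa},\\
|S|&\le Cj|\rho|^{-1+\kappa}\,d^{-2j-2}|\rho|^{-(j+1)\kappa},\\
|V|&\le Cj^2|\rho|^{-2+3\kappa}\,d^{-2j-2}|\rho|^{-(j+1)\kappa}.
\end{align*}
On $\cO_N$ we have $j\le N\le|\rho|^{1-3\kappa}$, and \eqref{eq:gain} follows.

On the other hand, \eqref{eq:rec} implies
\[
[X_j]_j\le\sum_{l=1}^jB^l\sum_{j_1+\dots+j_l=j}[Z_{j_1}]_{j_1}\cdots[Z_{j_l}]_{j_l}.
\]
Let $y(s)$ be the analytic solution, with $y(0)=0$, to
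\[
y=C_0(s+s^2+\dots+s^{j_0})+C_0s\,\frac{By}{1-By}.
\]
It exists by the implicit function theorem and does not depend on $N$.
By induction, for $j\le N+1$, the numbers $[Z_j]_j$ and $[X_j]_j$ do not exceed the $j$th Taylor coefficients of $y$ and of $By/(1-By)$, respectively.
Hence they are at most $C^j$.
Since $d\ge\delta/2$ on $\cO_N'$, we obtain the bounds for $Z_j$ and $X_j$.
The bound for $\Theta_j$ follows as in \eqref{eq:theta} if $j\ge j_0$, and from \eqref{eq:low} if $j<j_0$.
\end{proof}

We define the partial sums
\[
X^N=(Y^N-\sin\theta,\Omega^N,F^N)\coloneqq\sum_{j=1}^NX_j,\qquad\Theta^N\coloneqq\rho+\vartheta+\sum_{j=1}^N\Theta_j .
\]

\begin{lem}\label{lem:res}
There are $C,\rho_*>0$ such that
\[
|E[Y^N,\Theta^N]|\le(C\rho^{-\kappa})^{N+1}
\]
for all $N\ge1$, all real $z$ and all real $\rho\ge\max\{3r_N,\rho_*\}$.
\end{lem}

\begin{proof}
We work on $\cO_N'$ with $|\rho|$ larger than a constant independent of $N$.
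We write $O(e_N)$ for any quantity bounded by $(C|\rho|^{-\kappa})^{N+1}$.
At a fixed point $(\tau,z)$, consider
\[
s\mapsto\cG\Bigl(\sum_{j=1}^{N+1}s^jZ_j\Bigr)-\sum_{j=1}^Ns^jX_j .
\]
By Lemma \ref{lem:terms}, this function is holomorphic and uniformly bounded for $|s|\le c|\rho|^\kappa$, where $c>0$ is a small constant.
By \eqref{eq:rec}, it vanishes at $s=0$ to order at least $N+1$.
Since $Z[X^N]=\sum_{j=1}^{N+1}Z_j$, the Schwarz lemma at $s=1$ gives
\[
X^N=\cG(Z[X^N])+O(e_N).
\]
The expressions $\widehat E$, $\widehat J$ and $\widehat F$ are Lipschitz in $(Y,\Omega)$ near $(\sin\theta,0)$.
So Lemma \ref{lem:G} and \eqref{eq:hat} show that, for the pair $(Y^N,\Theta^N)$,
\[
E=\nu\cos\theta+O(e_N),\qquad J=1+I+O(e_N),\qquad\cF=\eta F^N+O(e_N),
\]
where $\nu$ is a scalar function and $\partial_\rho I=\rho^{-1}\Div_A(\eta F^N)$.

The last two error terms are holomorphic.
By Cauchy's estimate, their first derivatives are also $O(e_N)$ at real points with $\rho\ge3r_N$.
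At such points \eqref{eq:action} gives $\cM((Y^N)'E)=O(e_N)$.
Since $\cM((Y^N)'\cos\theta)=1+O(\rho^{-\kappa})$, we conclude that $\nu=O(e_N)$.
\end{proof}

Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,3]$ and $\chi=1$ on $[4,+\infty)$.
We define the locally finite sums
\[
Y^\sharp\coloneqq\sin\theta+\sum_{j\ge1}\chi(\rho/r_j)Y_j,\qquad
\Theta^\sharp\coloneqq\rho+\vartheta+\sum_{j\ge1}\chi(\rho/r_j)\Theta_j,
\]
and
\begin{equation}\label{eq:U}
U\coloneqq\chi(\rho)\rho^{-n/2}A\,Y^\sharp|_{\theta=\Theta^\sharp}\quad\text{for }|x|<t,\qquad U\coloneqq0\quad\text{for }|x|\ge t .
\end{equation}
Then $U$ is real and of class $C^2$ for $t>0$, and it is supported in $\{\rho\ge3\}$.

\begin{prop}\label{pro:U}
Let $R\coloneqq\Box U+U+\lambda f(U)$.
Then, for $t\ge1$,
\[
|U|\le C\rho^{-n/2}\jx^{-m},\qquad\norm{e^\psi R(t)}_2\le Ct^{n/2-m}.
\]
\end{prop}

\begin{proof}
Let $\partial^\alpha$ be any derivative of order at most two in $(\tau,z)$.
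The $j$th terms of $Y^\sharp$ and $\Theta^\sharp$ are supported in $\{\rho\ge3r_j\}$.
There we can use Lemma \ref{lem:terms} with $N=j$, together with Cauchy's estimate.
Summing a geometric series and enlarging $\rho_*$, we obtain
\begin{equation}\label{eq:tail}
|\partial^\alpha(Y^\sharp-Y^N)|+\rho^{-1}|\partial^\alpha(\Theta^\sharp-\Theta^N)|\le(C\rho^{-\kappa})^{N+1},\qquad\rho\ge\max\{4r_N,\rho_*\}.
\end{equation}
In the same way, $\partial^\alpha Y^\sharp$ and, for $\alpha\ne0$, $\rho^{-1}\partial^\alpha\Theta^\sharp$ are bounded for $\rho\ge3$.
This gives the bound for $U$.
It also gives $|R|\le CA$ whenever $\rho$ stays bounded.

The quantity $E[Y,\Theta]$ is a Lipschitz function, on bounded sets, of the $\partial^\alpha Y$ and of the $\rho^{-1}\partial^\alpha\Theta$ with $\alpha\ne0$.
For large $\rho$ we choose $N=\lfloor(\rho/4)^{1-3\kappa}\rfloor$.
Then Lemma \ref{lem:res} and \eqref{eq:tail} imply
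\[
|E[Y^\sharp,\Theta^\sharp]|\le Ce^{-N-1}\le Ce^{-2\rho^\beta},
\]
because $\beta<1-3\kappa$.
By Lemma \ref{lem:two} and $\jx=t/\rho$,
\[
|R|\le C\jx^{-m}e^{-2\rho^\beta}\le Ct^{-m}e^{-\rho^\beta}.
\]
Since $R$ is supported in $\{|x|<t,\ \rho\ge3\}$, the second bound follows.
\end{proof}

\subsection{Identification of the phase}\label{sec:phase}

\begin{prop}\label{pro:phase}
If $0<\gamma<(k+1)\sigma-1$, then $\norm{U(t)-\cA_a(t)}_\cE\le C_\gamma t^{-\gamma}$ for $t\ge1$.
\end{prop}

\begin{proof}
Fix $N\ge3/\kappa$ and write $(Y,\Theta)=(Y^N,\Theta^N)$.
Put
\[
\omega\coloneqq\partial_\rho\Theta-1,\qquad\zeta\coloneqq\rho^{-1}D\Theta,\qquad w\coloneqq\cM(Y'^2),
\]
and evaluate $\omega^*,\zeta^*,w^*$ at $s=\rho^{-\sigma}$.
All six functions belong to $\cP$, so by Lemma \ref{lem:P} their orders of magnitude can be differentiated and integrated.
Note that $\Theta=\rho+\vartheta+\cI\omega$ and $\Phi=\cI\omega^*$.
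We write $O(\rho^{-c+})$ for a quantity which is $O(\rho^{-c'})$ for every $c'<c$.

By \eqref{eq:low}, the functions $Y-\sin\theta$, $\omega$, $\zeta$ and $w-1$ are $O(\rho^{-\kappa})$.
Since
\begin{equation}\label{eq:R}
\cR=2(1+\omega)\partial_\rho Y'-2\rho^{-1}\zeta\cdot D_AY'+(\partial_\rho\omega-\rho^{-1}\Div\zeta)Y'+O(\rho^{-2}),
\end{equation}
we have $\cR=O(\rho^{-1-\kappa})$.
By Lemma \ref{lem:res}, $E=O(\rho^{-3})$.
Lemma \ref{lem:ode} (3), applied to $Y/\sqrt w$ with $s=s_0\coloneqq\rho^{-\sigma}hw^{(p-1)/2}$, now yields
\begin{equation}\label{eq:disp}
\bigl|(1+\omega)^2-\zeta\cdot\zeta-\cN(s_0)\bigr|+|Y/\sqrt w-Y_{s_0}|\le C\bigl(|\cR|+\rho^{-3}\bigr),
\end{equation}
where $Y_{s_0}$ is the solution to \eqref{eq:osc}.
Subtracting \eqref{eq:W1}, we get
\begin{equation}\label{eq:d1}
|\omega-\omega^*|\le C\bigl(|\zeta+\zeta^*||\zeta-\zeta^*|+\rho^{-\sigma}|w-w^*|+|\cR|+\rho^{-(k+1)\sigma}\bigr).
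\end{equation}
Next, $J=(1+\omega)w+O(\rho^{-1})$ and $\cF=w\zeta+O(\rho^{-1})$ in $\cP$.
So \eqref{eq:action} and \eqref{eq:W2} give
\begin{equation}\label{eq:d2}
\rho\partial_\rho\bigl((1+\omega)w-(1+\omega^*)w^*\bigr)=\Div_A(w\zeta-w^*\zeta^*)+O(\rho^{-1}).
\end{equation}
Finally, by the definition of $\zeta^*$,
\begin{equation}\label{eq:d3}
\zeta-\zeta^*=\rho^{-1}D\cI(\omega-\omega^*)+O(\rho^{-1}\log\rho).
\end{equation}

Suppose that $\zeta-\zeta^*$ and $w-w^*$ are $O(\rho^{-c})$ for some $c\in[\kappa,1)$.
This is true for $c=\kappa$.
Let $c<c'\le c+\kappa$ and $c'<1$.
Then \eqref{eq:d1} shows that $\omega-\omega^*=O(\rho^{-c'})$, and \eqref{eq:d3} shows that $\zeta-\zeta^*=O(\rho^{-c'})$.
Since $\zeta^*=O(\rho^{-\sigma})$, the right hand side of \eqref{eq:d2} is $O(\rho^{-c'})$.
The function differentiated on the left tends to zero, so it is $O(\rho^{-c'})$ too.
Hence $w-w^*=O(\rho^{-c'})$.
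Repeating this step, we find that all three differences are $O(\rho^{-1+})$.

Consequently $\omega$, $\zeta$ and $w-1$ are $O(\rho^{-\sigma+})$.
By \eqref{eq:disp}, so is $Y-\sin\theta$.
Then \eqref{eq:R} improves to $\cR=O(\rho^{-1-\sigma+})$.
Since $(k+1)\sigma\le1+\sigma$, \eqref{eq:d1} gives $\omega-\omega^*=O(\rho^{-(k+1)\sigma+})$.
As $\gamma<(k+1)\sigma-1\le\sigma$, we arrive at
\[
Y-\sin\theta=O(\rho^{-\gamma}),\qquad\Theta-\rho-\vartheta-\Phi=\cI(\omega-\omega^*)=O(\rho^{-\gamma}).
\]
By Lemma \ref{lem:P} and \eqref{eq:tail}, the same bounds hold for $(Y^\sharp,\Theta^\sharp)$ and for their first derivatives in $(\tau,z)$, uniformly for real $z$ and $\rho\ge4$.

In view of \eqref{eq:der}, we obtain
\[
|U-\cA_a|+|\nabla_{t,x}(U-\cA_a)|\le C\rho^{-n/2-\gamma}\jx^{1-m},\qquad\rho\ge4 .
\]
By \eqref{eq:box}, the contribution of this region to $\norm{U-\cA_a}_\cE^2$ is at most
\[
Ct^{-2\gamma}\int_{\R^n}\jx^{2\gamma-2m}d\xi\le Ct^{-2\gamma}.
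\]
For $0<\rho\le4$, the functions $U$, $\cA_a$ and their first derivatives are bounded by
\[
C\jx^{1-m}\rho^{-n/2-1}(1+|\log\rho|)=Ct^{1-m}\rho^{n/2+M}(1+|\log\rho|).
\]
Thus $\cA_a$ is of class $C^1$ across the cone, and this region contributes $O(t^{n/2+1-m})=O(t^{-1})$ to the norm.
\end{proof}

\subsection{Proofs of Theorems \ref{th:main} and \ref{th:unique}}\label{sec:exact}

Existence and uniqueness both come from the following backward estimate.

\begin{lem}\label{lem:stab}
Let $1\le t_1<t_2$.
For $j=1,2$, let $v_j\in C([t_1,t_2];H^1)\cap C^1([t_1,t_2];L^2)$ be real and satisfy
\[
\Box v_j+v_j+\lambda f(v_j)=R_j\in C([t_1,t_2];L^2),\qquad\norm{v_j(t)-U(t)}_{H^1}\le t^{-M}.
\]
Then $v\coloneqq v_1-v_2$ satisfies
\[
\norm{v(t_1)}_{\cE,\psi}\le C\Bigl(\norm{v(t_2)}_{\cE,\psi}+\int_{t_1}^{t_2}\norm{e^\psi(R_1-R_2)}_2\,dt\Bigr),
\]
where $C$ is independent of $t_1$, $t_2$, $v_1$ and $v_2$.
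\end{lem}

\begin{proof}
The weight $\psi$ is bounded and Lipschitz on $[t_1,t_2]\times\R^n$, and $|\nabla\psi|\le t$.
It is constant outside $\{|x|<t,\ \rho>1\}$, and in this set
\[
\partial_t\psi-|\nabla\psi|=\beta\rho^{\beta-2}(t-|x|)\ge\frac{\beta\rho^\beta}{2t}.
\]
Since $m(p-1)\ge2$, Proposition \ref{pro:U} gives $|U|^{p-1}\le C\rho^{2-\sigma}t^{-2}\le C\rho^{1-\sigma}t^{-1}$.
Recall that $\beta>1-\sigma$.
We use the second bound for large $\rho$ and the first for bounded $\rho$.
This shows that for every $C_1>0$ there is $C_2>0$ with
\begin{equation}\label{eq:absorb}
C_1|U|^{p-1}\le\partial_t\psi-|\nabla\psi|+C_2t^{-2}\qquad\text{almost everywhere}.
\end{equation}

Let $g\coloneqq\Box v+v$, $e(v)\coloneqq|\partial_tv|^2+|\nabla v|^2+v^2$ and $y(t)\coloneqq\norm{v(t)}_{\cE,\psi}$.
The energy identity, justified by mollification, reads
\begin{align*}
\frac12\frac{d}{dt}y^2&=\int e^{2\psi}\bigl(\partial_t\psi\,e(v)-2\partial_tv\,\nabla\psi\cdot\nabla v+g\,\partial_tv\bigr)dx\\
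&\ge\int e^{2\psi}\bigl((\partial_t\psi-|\nabla\psi|)e(v)-|g||\partial_tv|\bigr)dx .
\end{align*}
We have
\[
|g|\le C\bigl(|U|^{p-1}+|v_1-U|^{p-1}+|v_2-U|^{p-1}\bigr)|v|+|R_1-R_2|.
\]
The term containing $|U|^{p-1}$ is absorbed by \eqref{eq:absorb}.
By H\"older's inequality, the embedding $H^1\subset L^{2p}$ and $M(p-1)=3$,
\[
\norm{e^\psi|v_j-U|^{p-1}v}_2\le\norm{v_j-U}_{2p}^{p-1}\norm{e^\psi v}_{2p}\le Ct^{-3}\norm{e^\psi v}_{H^1}\le Ct^{-2}y .
\]
Therefore
\[
\frac12\frac{d}{dt}y^2\ge-Ct^{-2}y^2-\norm{e^\psi(R_1-R_2)}_2\,y,
\]
and Gronwall's inequality, applied backward from $t_2$, proves the lemma.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{th:main} and \ref{th:unique}]
For a large integer $j$, let $u_j$ be the maximal solution to \eqref{P} with the same Cauchy data as $U$ at $t=j$.
Suppose that $u_j$ exists and satisfies $\norm{u_j-U}_{H^1}\le t^{-M}$ on an interval $[t_1,j]$ with $t_1\ge1$.
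Lemma \ref{lem:stab} with $(v_1,v_2)=(u_j,U)$ and Proposition \ref{pro:U} give
\begin{equation}\label{eq:apriori}
\norm{u_j(t)-U(t)}_{\cE,\psi}\le Ct^{n/2+1-m}\le C_3t^{-M-1},\qquad t\in[t_1,j],
\end{equation}
with $C_3\ge1$ independent of $j$ and $t_1$.
Put $T_0\coloneqq2C_3$.
For $t\ge T_0$, \eqref{eq:apriori} improves the assumed bound by a factor $2$.
By continuity and Proposition \ref{pro:local}, $u_j$ exists on $[T_0,j]$ and satisfies \eqref{eq:apriori} there.

For $T_0\le t\le j<l$, Lemma \ref{lem:stab} yields
\[
\norm{u_l(t)-u_j(t)}_{\cE,\psi}\le C\norm{u_l(j)-U(j)}_{\cE,\psi}\le Cj^{-M-1}.
\]
Thus $u_j$ converges in the energy norm, locally uniformly on $[T_0,+\infty)$.
The limit $u$ is a solution to \eqref{P} and satisfies \eqref{eq:apriori}.
Together with Propositions \ref{pro:phase} and \ref{pro:local}, this proves Theorem \ref{th:main} and the estimate in Theorem \ref{th:unique}.

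Let $\tilde u$ be another solution with $\norm{\tilde u-U}_{\cE,\psi}\le t^{-M}$ for large $t$.
For large $t_1<t_2$, Lemma \ref{lem:stab} gives $\norm{u(t_1)-\tilde u(t_1)}_{\cE,\psi}\le Ct_2^{-M}$.
Letting $t_2\to+\infty$ and using Proposition \ref{pro:local}, we get $\tilde u=u$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:optimal} and \ref{th:dense}}\label{sec:optimal}

\begin{proof}[Proof of Theorem \ref{th:optimal}]
We use the following form of the Riemann--Lebesgue lemma.
Let $g\in L^1(\R^n)$ and $\Lambda(t)\to+\infty$.
Let $\varphi_t$ be real functions converging in $C^2_{\rm loc}$ to a nonconstant real analytic function $\varphi$.
Then
\begin{equation}\label{eq:RL}
\int_{\R^n}g\,e^{i\Lambda(t)\varphi_t}d\xi\to0 .
\end{equation}
Indeed, $\nabla\varphi\ne0$ almost everywhere.
So it suffices to take $g\in C_c^\infty(\{\nabla\varphi\ne0\})$ and integrate by parts once.

By Theorem \ref{th:main}, we may replace $u$ by $\cA_a$.
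Let $\widetilde\Phi\coloneqq\sum_j\mu_j\tilde\phi_j$ and $G\coloneqq e^{i\rho}(ae^{i\Phi}-\tilde ae^{i\widetilde\Phi})$, evaluated at $\rho=t/\jx$.
By \eqref{eq:box},
\[
\norm{\cA_a(t)-\widetilde\cA(t)}_2^2=\frac12\int_{\R^n}\bigl(|G|^2-\re G^2\bigr)\jx^{-2}d\xi .
\]
Each term of $G^2$ has a phase $2t(\jx^{-1}+o(1))$, with $o(1)$ in $C^2_{\rm loc}$.
By \eqref{eq:RL}, these terms do not contribute to the limit.
If $\widetilde\Phi=\Phi$, then $|G|=|a-\tilde a|$, and we are done.

Otherwise, let $j$ be the first index with $\tilde\phi_j\not\equiv\phi_j$.
Then
\[
\Phi-\widetilde\Phi=\mu_j(t)\bigl(\jx^{j\sigma-1}(\phi_j-\tilde\phi_j)+o(1)\bigr)\qquad\text{in }C^2_{\rm loc}.
\]
The function $\jx^{j\sigma-1}(\phi_j-\tilde\phi_j)$ is real analytic, is not identically zero, and vanishes at infinity.
Hence it is not constant, and by \eqref{eq:RL} the cross term of $|G|^2$ does not contribute either.

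Finally, if $a,\tilde a\in\cD$ give the same solution, the limit is zero.
This forces the first case and $a=\tilde a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:dense}]
We first show that $\cD$ is dense.
Let $a_0\coloneqq\prod_j(\cosh z_j)^{-m}\in\cD$ and $g\in L^2(\R^n)$.
Truncating the modulus of $g/a_0$ from above and from below, we approximate $g$ in $L^2$ by functions $a_0e^{b}$ with $b\in L^\infty(\R^n;\C)$.
Let $b_\epsilon$ be the convolution of $b$, in the variable $z$, with a Gaussian of variance $\epsilon$.
It is entire, and it is bounded with bounded derivatives on every strip.
Moreover, $|b_\epsilon|\le\norm b_\infty$ on $\R^n$ and $b_\epsilon\to b$ almost everywhere.
Thus $a_0e^{b_\epsilon}\in\cD$ converges to $a_0e^b$ in $L^2$.

Next we find the principal part of $\phi_j$.
By the order of an expression we mean the highest order of the derivatives of $\ell$ in it.
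By induction from \eqref{eq:W1} and \eqref{eq:W2}, $\phi_j$ has order at most $2j-2$, and $w_j$ has order at most $2j$.
For $1\le j<k$, the same equations give, modulo terms of order less than $2j$,
\[
w_j\equiv-\frac{\Delta_H\phi_j}{j\sigma(1-j\sigma)},\qquad\phi_{j+1}\equiv\frac{p-1}{2}\,\phi_1w_j .
\]
Also $\Delta_H\phi_1=(p-1)\phi_1\Delta_H\ell$ modulo terms of order one.
Hence, for $2\le j\le k$,
\begin{equation}\label{eq:top}
\phi_j=c_j\,\phi_1^{\,j}\,\Delta_H^{j-1}\ell+(\text{terms of order less than }2j-2),
\end{equation}
with a constant $c_j\ne0$.

Let $a\in\cD$.
The function $\phi_1$ never vanishes.
Suppose that $\phi_1(0),\dots,\phi_{j-1}(0)$ are nonzero for some $2\le j\le k$, and replace $a$ by
\[
a\exp\bigl(\epsilon(z\cdot z)^{j-1}e^{-z\cdot z}\bigr)\in\cD,\qquad\epsilon\in\R .
\]
The derivatives of $\ell$ at $0$ of order less than $2j-2$ are unchanged, and so are $\phi_1(0),\dots,\phi_{j-1}(0)$.
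At $z=0$, the principal part of $\Delta_H$ is the Euclidean Laplacian $\Delta_z$, and $\Delta_z^{j-1}(z\cdot z)^{j-1}\ne0$.
By \eqref{eq:top}, $\phi_j(0)$ is therefore a nonconstant affine function of $\epsilon$.
We can make it nonzero with an arbitrarily small $\epsilon$.
Doing so for $j=2,\dots,k$ in turn completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CH} T. Cazenave and A. Haraux, \emph{An Introduction to Semilinear Evolution Equations}, Oxford University Press, 1998.
\bibitem{Delort} J.-M. Delort, Existence globale et comportement asymptotique pour l'\'equation de Klein--Gordon quasi lin\'eaire \`a donn\'ees petites en dimension 1, Ann. Sci. \'Ecole Norm. Sup. 34 (2001), 1--61.
\bibitem{Gerard} P. G\'erard, Remarques sur l'analyse semi-classique de l'\'equation de Schr\"odinger non lin\'eaire, S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1992--1993, \'Ecole Polytechnique, Exp. XIII.
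\bibitem{GV} J. Ginibre and G. Velo, Long range scattering and modified wave operators for some Hartree type equations II, Ann. Henri Poincar\'e 1 (2000), 753--800.
\bibitem{Glassey} R. T. Glassey, On the asymptotic behavior of nonlinear wave equations, Trans. Amer. Math. Soc. 182 (1973), 187--200.
\bibitem{HN1} N. Hayashi and P. I. Naumkin, Scattering operator for nonlinear Klein--Gordon equations, Commun. Contemp. Math. 11 (2009), 771--781.
\bibitem{HN2} N. Hayashi and P. I. Naumkin, Final state problem for the cubic nonlinear Klein--Gordon equation, J. Math. Phys. 50 (2009), 103511.
\bibitem{HX} W. Huang and M. Xie, A common structure for modified scattering: Vlasov--Riesz, Hartree, and their coupling, arXiv:2610.02643.
\bibitem{KM} M. Kawamoto and H. Mizutani, Large-data modified wave operators for the defocusing nonlinear Schr\"odinger equation in one space dimension with subcritical long-range nonlinearity, arXiv:2609.12518.
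\bibitem{Kusaba} R. Kusaba, Higher order asymptotic expansions for the convection-diffusion equation in the Fujita-subcritical case, arXiv preprint, June 2024.
\bibitem{LS} H. Lindblad and A. Soffer, A remark on long range scattering for the nonlinear Klein--Gordon equation, J. Hyperbolic Differ. Equ. 2 (2005), 77--89.
\bibitem{Luke} J. C. Luke, A perturbation method for nonlinear dispersive wave problems, Proc. Roy. Soc. London Ser. A 292 (1966), 403--412.
\bibitem{MS1} S. Masaki and J. Segata, Modified scattering for the quadratic nonlinear Klein--Gordon equation in two dimensions, Trans. Amer. Math. Soc. 370 (2018), 8155--8170.
\bibitem{MS2} S. Masaki and J. Segata, Modified scattering for the Klein--Gordon equation with the critical nonlinearity in three dimensions, Commun. Pure Appl. Anal. 17 (2018), 1595--1611.
\bibitem{Matsumura} A. Matsumura, On the asymptotic behavior of solutions of semi-linear wave equations, Publ. Res. Inst. Math. Sci. 12 (1976), 169--189.
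\bibitem{Nagumo} M. Nagumo, \"Uber das Anfangswertproblem partieller Differentialgleichungen, Japan. J. Math. 18 (1942), 41--47.
\bibitem{Neishtadt} A. I. Neishtadt, The separation of motions in systems with rapidly rotating phase, J. Appl. Math. Mech. 48 (1984), 133--139.
\bibitem{Ozawa} T. Ozawa, Long range scattering for nonlinear Schr\"odinger equations in one space dimension, Comm. Math. Phys. 139 (1991), 479--493.
\bibitem{SW} J. Shen and Y. Wu, Modified wave operators for nonlinear Schr\"odinger equations in the full subcritical long range regime, arXiv:2609.11095.
\bibitem{Whitham} G. B. Whitham, Non-linear dispersive waves, Proc. Roy. Soc. London Ser. A 283 (1965), 238--261.
\end{thebibliography}

\end{document}
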